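# Sasakian Lie algebras with trivial centre and their φ-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all Sasakian Lie algebras with trivial centre, in every dimension. They form four explicit families built from normal $j$-algebras, with Levi factor $0$, $\mathfrak{su}(2)$, $\mathfrak{sl}_2(\mathbb R)$ or $\mathfrak{sl}_2(\mathbb C)$. We determine exactly which of them are $\varphi$-symmetric. This removes both solvability and the hypothesis $\dim\operatorname{Im}\operatorname{ad}_\xi=2$ from the main theorem of Andrada and Núñez Sullca. We also answer their question by proving that every Kähler Lie algebra is solvable.

## 1. Introduction

Let $(\mathfrak g,\varphi,\xi,\eta)$ be a Sasakian Lie algebra and $G$ its simply connected group. The *Kähler quotient* is $M=G/\exp(\mathbb R\xi)$. By Takahashi [Ta], $\mathfrak g$ is $\varphi$-symmetric if and only if $M$ is Hermitian symmetric. The centre of $\mathfrak g$ is $0$ or $\mathbb R\xi$, and in the second case $\mathfrak g$ is the central extension of a Kähler Lie algebra by its Kähler form [AFV].

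### Previous results

For trivial centre the following was known.

* Andrada, Fino and Vezzoni [AFV] classified the five-dimensional algebras. Loiudice and Lotta [LL] proved that all of them are $\varphi$-symmetric.
* The only unimodular algebras are $\mathfrak{su}(2)$ and $\mathfrak{sl}_2(\mathbb R)$. This is due to Alekseevsky, Hasegawa and Kamishima [AHK]; see also Cortés–Hasegawa [CH] and Garrone [Ga].
* Andrada, Chiossi and Núñez Sullca [ACN] described the case $\dim\operatorname{Im}\operatorname{ad}_\xi=2$. Their data include a Kähler-exact Lie algebra $\mathfrak h_1$ and the vector $H_0=[u,\varphi u]-2\xi$, where $u$ is a unit vector in $\operatorname{Im}\operatorname{ad}_\xi$.
* Under the same rank hypothesis, Andrada and Núñez Sullca [AN, Theorems 3.1, 4.14, 4.15] characterised $\varphi$-symmetry when $H_0=0$ and when $\mathfrak g$ is solvable. They left open the non-solvable case with $H_0\neq0$, and the existence of non-solvable Kähler Lie algebras.

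### New results

A *normal $j$-algebra* $(\mathfrak s,J,f)$ is a completely solvable Lie algebra with an integrable complex structure $J$ and a form $f\in\mathfrak s^*$ such that $\langle x,y\rangle=f([Jx,y])$ is a $J$-invariant inner product. Such forms $f$ are called *admissible*. We allow $\mathfrak s=0$.

Put $\mathfrak n=[\mathfrak s,\mathfrak s]$ and $\mathfrak a=\mathfrak n^\perp$. By [PS], $\mathfrak a$ is abelian and $\mathfrak n$ is an orthogonal sum of root spaces $\mathfrak n_\beta$. There is a basis $\epsilon_1,\dots,\epsilon_r$ of $\mathfrak a^*$ such that every root has the form $\epsilon_j$, $\epsilon_j/2$, or $(\epsilon_j\pm\epsilon_k)/2$ with $j<k$. If $A_1,\dots,A_r$ is the dual basis, then $E_j=-JA_j$ spans $\mathfrak n_{\epsilon_j}$. We write
$$c_j=f(E_j),\qquad \mathfrak n^\pm_{jk}=\mathfrak n_{(\epsilon_j\pm\epsilon_k)/2},\qquad W_j=\mathfrak n_{\epsilon_j/2}\oplus\bigoplus_{k>j}(\mathfrak n^-_{jk}\oplus\mathfrak n^+_{jk}).$$
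Let $\mathfrak m$ be the Lie algebra of skew-symmetric derivations of $\mathfrak s$ that commute with $J$. Consider the following data.

| Type | $\mathfrak f$ | Data in addition to $(\mathfrak s,J,f)$ |
|---|---|---|
| I | $\mathbb R$ | a nonzero $D\in\mathfrak m$ |
| II | $\mathfrak{su}(2)$ | a Sasakian structure on $\mathfrak{su}(2)$ and a homomorphism $\rho:\mathfrak{su}(2)\to\mathfrak m$ |
| III | $\mathfrak{sl}_2(\mathbb R)$ | a root $\alpha=\epsilon_k$ with $W_k=0$ |
| IV | $\mathfrak{sl}_2(\mathbb C)$ | a root $\alpha=(\epsilon_k-\epsilon_l)/2$ satisfying (1) and $c_k>c_l$, and an orientation of $\mathfrak n_\alpha$ |

Here, with $\tau$ the transposition of $\epsilon_k$ and $\epsilon_l$, the condition is
$$\dim\mathfrak n_\alpha=2,\qquad \dim\mathfrak n_{\tau\beta}=\dim\mathfrak n_\beta\quad\text{for all roots }\beta\ne\alpha.\tag{1}$$

In types I and II put $\mathfrak a_0=\mathfrak a$ and $\mathfrak u=\mathfrak n$. In types III and IV put $\mathfrak a_0=\ker\alpha$ and $\mathfrak u=\bigoplus_{\beta\neq\alpha}\mathfrak n_\beta$. Section 3 attaches to these data an explicit Sasakian Lie algebra
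$$(\mathfrak f\oplus\mathfrak a_0)\ltimes\mathfrak u,$$
which we call a *model*. A model can be *twisted* by adding commuting elements of $\mathfrak m$ to the action of $\mathfrak a_0$ and a closed form to $\eta$ (§3.4).

**Theorem A.** *Every twisted model is a Sasakian Lie algebra with trivial centre. Conversely, every Sasakian Lie algebra with trivial centre is isomorphic, as a Sasakian Lie algebra, to a twisted model.*

Call $(\mathfrak s,J,f)$ *symmetric* if its metric is locally symmetric. Equivalently, it is the Iwasawa algebra of a Hermitian symmetric space $\Omega$ of noncompact type, with the induced Kähler structure ([PS]; see [AN, Remark 2.10]). We allow $\Omega$ to be reducible or a point.

**Theorem B.** *A Sasakian Lie algebra with trivial centre is $\varphi$-symmetric if and only if it has type I, II or III and $(\mathfrak s,J,f)$ is symmetric. Thus, up to twisting, the $\varphi$-symmetric ones are the models given by a Hermitian symmetric space $\Omega$ of noncompact type and one of the following:*

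1. *a nonzero element of $\mathfrak m$, and then $M=\Omega$;*
2. *a Sasakian structure on $\mathfrak{su}(2)$ and a homomorphism $\mathfrak{su}(2)\to\mathfrak m$, and then $M=\mathbb{CP}^1\times\Omega$;*
3. *an irreducible factor of $\Omega$ of tube type, and then $M=\Omega$.*

*Here $\mathfrak m$ is the centraliser of $\mathfrak a$ in the isotropy algebra of $\Omega$.*

**Theorem C.** *Every Kähler Lie algebra is solvable.*

Theorem C is a short consequence of the theorem of Dorfmeister and Nakajima [DN] and may be known to specialists. It reduces the case of nontrivial centre to solvable Kähler algebras, which are studied in [D2].

**Corollary D.**

1. *The Levi factor of any Sasakian Lie algebra is $0$, $\mathfrak{su}(2)$, $\mathfrak{sl}_2(\mathbb R)$ or $\mathfrak{sl}_2(\mathbb C)$. All four occur.*
2. *The Kähler quotients of $\varphi$-symmetric Sasakian Lie algebras are exactly the spaces $\mathbb C^m\times\Omega$ and $\mathbb{CP}^1\times\Omega$. With trivial centre one obtains exactly those of positive dimension that have no flat factor.*
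3. *The case left open in [AN] is empty: if $\dim\operatorname{Im}\operatorname{ad}_\xi=2$ and $\mathfrak g$ is not solvable, then $H_0=0$.*
4. *In dimension at most seven, exactly one Lie algebra with trivial centre carries a Sasakian structure that is not $\varphi$-symmetric. It is $\mathfrak{gl}_2(\mathbb R)\ltimes\mathfrak{heis}_3$.*

By (4), the theorem of [LL] fails already in dimension seven. Under the rank hypothesis of [AN] the first failure is in dimension nine.

Theorem A takes normal $j$-algebras as given, and we do not discuss when two sets of data yield isomorphic algebras. The proofs use the theory of homogeneous Kähler manifolds [VGP, PS, DN]. Twisting is a form of the modifications in [D1, CH], and Proposition 4.1 is in the spirit of [D1, GW]. Condition (1) is modelled on Vinberg's description of the automorphisms of homogeneous cones [Vi].

## 2. Preliminaries

### 2.1. Sasakian structures

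As in [AN], we use the convention $-\eta([x,y])=2\langle x,\varphi y\rangle$. Put
$$\lambda=-\tfrac12\eta,\qquad\mathfrak h=\mathbb R\xi,\qquad\mathfrak p=\mathbb C\xi\oplus\{x+i\varphi x:x\in\ker\eta\}.$$
If $\dim\mathfrak g=2n+1$, a Sasakian structure on $\mathfrak g$ is the same as a triple $(\lambda,\mathfrak h,\mathfrak p)$, with $\lambda\in\mathfrak g^*$, such that:

**(S1)** $\mathfrak h\subset\mathfrak g$ is a line with $\lambda(\mathfrak h)\ne0$, and $\mathfrak p\supset\mathfrak h$ is a complex subalgebra of $\mathfrak g_{\mathbb C}$ of dimension $n+1$ with $\lambda([\mathfrak p,\mathfrak p])=0$.

**(S2)** $Q(z):=\frac1{2i}\lambda([z,\bar z])>0$ for all $z\in\mathfrak p\setminus\mathfrak h_{\mathbb C}$.

Indeed, these conditions give $\mathfrak p\cap\bar{\mathfrak p}=\mathfrak h_{\mathbb C}$ and $\mathfrak p+\bar{\mathfrak p}=\mathfrak g_{\mathbb C}$, which defines $\varphi$. The metric on $\ker\eta$ is $|x|^2=Q(x+i\varphi x)$. Normality says that $\mathfrak p$ is a subalgebra.

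The group $\exp\mathfrak h$ is the identity component of the coadjoint stabiliser of $\lambda$, so it is closed. Hence $M$ is a simply connected homogeneous Kähler manifold.

### 2.2. Normal $j$-algebras

We use the following standard facts [PS]; see also [Mi, §2]. The map $J$ preserves $\mathfrak n_{\epsilon_j/2}$ and interchanges $\mathfrak n^-_{jk}$ and $\mathfrak n^+_{jk}$. The list of roots gives
$$[W_j,W_j]\subset\mathbb RE_j,\qquad [E_j,W_j]=0,\qquad \operatorname{ad}A_j|_{W_j}=\tfrac12.$$
All roots are positive on some element of $\mathfrak a$, and $\mathfrak n$ is the nilradical of $\mathfrak s$.

Put $A=\sum A_j$ and $E=\sum E_j$. The eigenspaces of $\operatorname{ad}A$ give a grading $\mathfrak s=\mathfrak s(0)\oplus\mathfrak s(\frac12)\oplus\mathfrak s(1)$. Integrability of $J$ gives
$$Jy=[E,y]\qquad\text{for }y\in\mathfrak s(0).\tag{2}$$
Let
$$\mathfrak p_{\mathfrak s}=\{x+iJx:x\in\mathfrak s\},\qquad \mathfrak p_{1/2}=\{x+iJx:x\in\mathfrak s(\tfrac12)\}.$$
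Then $\mathfrak p_{\mathfrak s}$ is a subalgebra, and $\mathfrak p_{1/2}$ is abelian because $\mathfrak p_{\mathfrak s}\cap\mathfrak s(1)_{\mathbb C}=0$.

Any $D\in\mathfrak m$ preserves $\mathfrak n$ and $\mathfrak a$. The automorphisms $e^{tD}$ permute the finitely many roots and therefore fix them. So $D$ kills all $A_j$ and $E_j$ and preserves each root space.

Let $\psi:\mathfrak a\to\mathfrak m$ be linear with commuting values, and extend it by zero on $\mathfrak n$. Then
$$[x,y]_\psi=[x,y]+\psi(x)y-\psi(y)x\tag{3}$$
is a Lie bracket on $\mathfrak s$.

**Lemma 2.1.** *A form $\lambda\in\mathfrak s^*$ is admissible if and only if $\lambda(W_j)=0$ and $\lambda(E_j)>0$ for all $j$. These conditions hold whenever $\lambda([Jx,y]_\psi)$ is a $J$-invariant inner product for some $\psi$ as above. The root decomposition and $\mathfrak m$ do not depend on the admissible form.*

*Proof.* Suppose $\lambda([Jx,y]_\psi)$ is a $J$-invariant inner product. For $y\in W_j$,
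$$\lambda\big((\tfrac12+\psi(A_j))Jy\big)=\lambda([JE_j,Jy]_\psi)=\lambda([E_j,y]_\psi)=0.$$
Since $\psi(A_j)$ is skew-symmetric, $\frac12+\psi(A_j)$ is invertible on $W_j$. Hence $\lambda(W_j)=0$. Also $\lambda(E_j)=\lambda([JE_j,E_j]_\psi)>0$. Taking $\psi=0$, this applies to every admissible form.

Conversely, let $\lambda$ satisfy the two conditions. The $E_j$-component of $[x,y]$ depends only on the components of $x$ and $y$ in $\mathfrak s_j=\mathbb RA_j\oplus\mathbb RE_j\oplus W_j$. So replacing $f$ by $\lambda$ multiplies the metric by $\lambda(E_j)/c_j$ on each of the orthogonal $J$-invariant spaces $\mathfrak s_j$. The remaining claims follow. ∎

In particular $f\circ D=0$ for $D\in\mathfrak m$. We normalise $f(\mathfrak a)=0$. Let $f_1$ be the admissible form with all $c_j=1$, and let $|\cdot|_1$ be its norm. The next identity is classical.

**Lemma 2.2.** *For $X\in\mathfrak n^-_{jk}$ and $y\in W_k$ we have $[X,Jy]=J[X,y]$ and $|[X,y]|_1^2=\frac12|X|_1^2|y|_1^2$.*

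*Proof.* By the list of roots, $\operatorname{ad}JX$ and $(\operatorname{ad}X)^2$ vanish on $W_k$. Integrability then gives the first identity. Now apply $(\operatorname{ad}X)^2$ to $[Jy,y]=|y|_1^2E_k$. The left side becomes $2|[X,y]|_1^2E_j$. By (2), the right side becomes $|y|_1^2[JX,X]=|y|_1^2|X|_1^2E_j$. ∎

We also use two standard facts about an $\mathfrak{sl}_2$-triple $(X,H,Y)$ acting on a finite-dimensional space.

**(T1)** A tensor annihilated by $X$ and $H$ is annihilated by $Y$.

**(T2)** The action of $Y$ is determined by those of $X$ and $H$.

### 2.3. Homogeneous Kähler manifolds

**(K1)** [DN] Every homogeneous Kähler manifold is a holomorphic fibre bundle over a homogeneous bounded domain $B$. The fibre, with the induced metric, is the product of a flat homogeneous Kähler manifold and a compact simply connected homogeneous Kähler manifold.

**(K2)** [Ka, VGP, PS] A homogeneous bounded domain $B$ is contractible. The group $\operatorname{Aut}(B)^0$ is isomorphic to the identity component of a real linear algebraic group, and its point stabilisers are maximal compact subgroups. If a completely solvable subgroup acts simply transitively, the complex structure and Bergman metric of $B$ make its Lie algebra a normal $j$-algebra.

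Let a connected group $G$ act transitively by holomorphic isometries on a simply connected Kähler manifold $M$. Since $B$ is contractible, the fibres in (K1) are connected and simply connected. So they have the form $\mathbb C^m\times F$ with $F$ compact and simply connected.

Bounded holomorphic functions on $M$ are constant on the fibres and separate them. Hence $G$ permutes the fibres and acts transitively and holomorphically on $B$. We write $o\in B$ for the image of the base point and $\mathfrak l\subset\mathfrak g$ for its isotropy algebra.

## 3. The models

In each case we construct $\mathfrak g=(\mathfrak f\oplus\mathfrak a_0)\ltimes\mathfrak u$, containing $\mathfrak s$ as a subalgebra, and a triple $(\lambda,\mathfrak h,\mathfrak p)$ with $\lambda|_{\mathfrak s}=f$.

### 3.1. Types I and II

In type I put
$$\mathfrak g=\mathbb RD\ltimes\mathfrak s,\qquad \mathfrak h=\mathbb RD,\qquad\lambda(D)=-\tfrac12,\qquad\mathfrak p=\mathbb CD\oplus\mathfrak p_{\mathfrak s}.$$
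In type II let $(\lambda_0,\mathfrak h,\mathfrak p_0)$ be the given structure on $\mathfrak{su}(2)$, and put
$$\mathfrak g=\mathfrak{su}(2)\ltimes_\rho\mathfrak s,\qquad\lambda=\lambda_0\oplus f,\qquad\mathfrak p=\mathfrak p_0\oplus\mathfrak p_{\mathfrak s}.$$
In both cases (S1) and (S2) hold, because $\mathfrak m$ preserves $\mathfrak p_{\mathfrak s}$ and annihilates $f$.

### 3.2. Type III

Since $W_k=0$, the root $\epsilon_k$ is not a sum of two roots, so $\mathfrak u$ is an ideal of $\mathfrak s$. Put $X=E_k$, $H=2A_k$ and $U_\pm=\bigoplus_{j<k}\mathfrak n^\pm_{jk}$.

The element $H$ acts by $\pm1$ on $U_\pm$ and by zero on the other root spaces of $\mathfrak u$. By (2), $X$ acts as $J$ on $U_-$, and it kills the other root spaces. Let $Y$ act as $-J$ on $U_+$ and as zero on the other root spaces of $\mathfrak u$.

This defines a representation of $\mathfrak f=\operatorname{span}(X,H,Y)=\mathfrak{sl}_2(\mathbb R)$ on $\mathfrak u$ commuting with $\mathfrak a_0$. By (T1), applied to the bracket of $\mathfrak u$, it acts by derivations. This defines $\mathfrak g$. Put
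$$T=X-Y,\qquad\mathfrak h=\mathbb RT,\qquad\lambda(Y)=-c_k,\qquad\mathfrak p=\mathbb CT\oplus\mathfrak p_{\mathfrak s}.$$
Then $\lambda(T)=2c_k$. The map $\operatorname{ad}T$ equals $J$ on $U_+\oplus U_-$ and vanishes on $\mathfrak a_0$ and the other root spaces of $\mathfrak u$. Moreover,
$$[T,E_k+iA_k]=-2i(E_k+iA_k)+iT.$$
Thus $[T,\mathfrak p]\subset\mathfrak p\cap\ker\lambda$, and (S1) and (S2) follow.

### 3.3. Type IV

**The Lie algebra.** This step uses (1) but not the inequality $c_k>c_l$.

For $k<j<l$, the map $\tau$ sends $(\epsilon_k-\epsilon_j)/2$ and $(\epsilon_j-\epsilon_l)/2$ to forms that are not roots. Hence $\mathfrak n^\pm_{kj}=\mathfrak n^\pm_{jl}=0$, and $\mathfrak u$ is an ideal of $\mathfrak s$. Put $H=2(A_k-A_l)$ and write
$$\mathfrak u=V\oplus U_+\oplus U_-\oplus U_0,\qquad V=\mathbb RE_k\oplus\mathfrak n^+_{kl}\oplus\mathbb RE_l.$$
Here $U_\pm$ are the $\pm1$-eigenspaces of $H$, and $U_0$ is the sum of the root spaces whose roots involve neither $\epsilon_k$ nor $\epsilon_l$. Explicitly,
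$$U_-=W_l\oplus\bigoplus_{j<k}(\mathfrak n^-_{jk}\oplus\mathfrak n^+_{jl}).$$

Choose an orientation-preserving real linear isomorphism $z\mapsto X_z$ from $\mathbb C$ to $\mathfrak n_\alpha$ with $|X_z|_1^2=2|z|^2$. Identify $H$ with $e_{11}-e_{22}$ and $X_z$ with $ze_{12}$ in the real Lie algebra $\mathfrak f=\mathfrak{sl}_2(\mathbb C)$. We extend their action on $\mathfrak u$ to $\mathfrak f$. On $U_0$ they act trivially, and we let $\mathfrak f$ act trivially.

Identify $V$ with the Hermitian $2\times2$ matrices by
$$E_k=e_{11},\qquad E_l=e_{22},\qquad -JX_z=ze_{12}+\bar ze_{21}.$$
We have $[X_z,E_l]=-JX_z$ and $[X_z,-JX_w]=2\operatorname{Re}(z\bar w)E_k$. So $y\cdot v=yv+vy^*$ extends the action on $V$ to $\mathfrak f$.

Each $X_z$ kills $U_+$ and maps $U_-$ to $U_+$. We claim that it multiplies norms on $U_-$ by $|z|$. On $W_l$ this is Lemma 2.2. On $\mathfrak n^-_{jk}$ it is the same lemma, with $X_z\in W_k$ in the role of $y$. By (1), the similarity $X_z:\mathfrak n^-_{jk}\to\mathfrak n^-_{jl}$ is bijective for $z\neq0$.

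For $y\in\mathfrak n^+_{jl}$ and $y'\in\mathfrak n^-_{jk}$ we have $[y,y']=0$, and hence
$$f_1([[X_z,y],y'])=-f_1([y,[X_z,y']]).$$
So, up to sign and the isometry $J$, the map $X_z:\mathfrak n^+_{jl}\to\mathfrak n^+_{jk}$ is the transpose of that similarity. Distinct root spaces have orthogonal images, so the claim follows.

By (1), $X_1:U_-\to U_+$ is therefore a bijective isometry. The operator $I=X_1^{-1}X_i$ satisfies $|sy+tIy|_1^2=(s^2+t^2)|y|_1^2$ for real $s,t$. Thus it is orthogonal and skew-symmetric, so it is a complex structure on $U_-$. This identifies $U_+\oplus U_-$ with $\mathbb C^2\otimes_{\mathbb C}U_-$, and the standard action of $\mathfrak f$ extends the given one.

The algebra $\mathfrak f$ is generated by the triples $(X_z,H,X_z^*)$ with $|z|=1$. By (T1), it acts on $\mathfrak u$ by derivations and commutes with $\mathfrak a_0$. This defines $\mathfrak g$. Since $A\in\mathfrak a_0$, the action preserves the grading. By Lemma 2.2 and (T1), it commutes with $J$ on $\mathfrak s(\frac12)$.

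**The Sasakian structure.** Write elements of $\mathfrak f_{\mathbb C}$ as pairs $(a,b)$ of traceless complex matrices, with $y\in\mathfrak f$ corresponding to $(y,y^*)$. Then
$$[(a,b),(a',b')]=([a,a'],[b',b]),\qquad\overline{(a,b)}=(b^*,a^*),$$
and $(a,b)$ acts on $V_{\mathbb C}=M_2(\mathbb C)$ by $v\mapsto av+vb$. With $C=\operatorname{diag}(c_k,c_l)$ we have $f(v)=\operatorname{tr}(Cv)$ on $V$. Define
$$\lambda(a,b)=-i\operatorname{tr}C(a-b),\tag{4}$$
so that $\lambda(y)=2\operatorname{Im}\operatorname{tr}(Cy)$ for $y\in\mathfrak f$. Let $T=\operatorname{diag}(i,-i)\in\mathfrak f$ and $\mathfrak h=\mathbb RT$. Then $\lambda(T)=2(c_k-c_l)\neq0$.

Let $\sigma=\exp(i\operatorname{ad}E)\in\operatorname{Aut}(\mathfrak g_{\mathbb C})$. It fixes $\mathfrak s(\frac12)$ pointwise, and by (2) it equals $1+iJ$ on $\mathfrak s(0)$. Put
$$\mathfrak w=\sigma\big((\mathfrak a_0\oplus(\mathfrak u\cap\mathfrak s(0)))_{\mathbb C}\big)\oplus\mathfrak p_{1/2},\tag{5}$$
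$$\mathfrak q=\{(a,b):a\text{ is upper triangular}\},\qquad\mathfrak p=\sigma(\mathfrak q)\oplus\mathfrak w.$$
The space $\mathfrak w$ is a subalgebra normalised by $\sigma(\mathfrak f_{\mathbb C})$. So $\mathfrak p$ is a subalgebra. It contains $T=\sigma(T)$ and $\mathfrak p_{\mathfrak s}$. Its dimension is $\frac12\dim\mathfrak s+2$, as required, since $\dim\mathfrak g=\dim\mathfrak s+3$.

We have $[\mathfrak p,\mathfrak w]\subset\bigoplus_j(W_j)_{\mathbb C}\subset\ker\lambda$. Also
$$\sigma(a,b)=(a,b)-iv,\qquad v=a+b\in V_{\mathbb C}.\tag{6}$$
Hence $\lambda(\sigma(a,b))=-2i\operatorname{tr}(Ca)$, which vanishes on $[\mathfrak q,\mathfrak q]$. This proves (S1).

Let $P$ be the sum of the $\mathfrak a$-weight spaces of $\mathfrak g_{\mathbb C}$ with weights $\pm\alpha$ and $(\epsilon_k+\epsilon_l)/2$. Let $P'$ be the sum of the others. The form $\lambda$ vanishes on all weight spaces except those of weights $0$ and $\epsilon_j$, so $\lambda([P,P'])=0$. Furthermore $\mathfrak p=(\mathfrak p\cap P)\oplus(\mathfrak p\cap P')$. The second summand lies in $\mathbb CT\oplus\mathfrak p_{\mathfrak s}$, where (S2) holds.

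The first summand consists of the vectors $z=\sigma(a,b)$ with $a=se_{12}$, $b=te_{12}+we_{21}$ and $s,t,w\in\mathbb C$. By (4) and (6),
$$\begin{aligned}Q(z)&=-\tfrac12\operatorname{tr}C([a,b^*]-[a^*,b])+\operatorname{Re}\operatorname{tr}C(av^*+b^*v)\\&=c_k|w|^2+c_l|s+t|^2+(c_k-c_l)|s|^2.\end{aligned}\tag{7}$$
So (S2) holds exactly when $c_k>c_l$.

**Example.** The Iwasawa algebra of $\mathfrak{su}(2,2)$ satisfies (1). Choosing $c_1>c_2$ gives a Sasakian structure on $(\mathfrak{so}(3,1)\oplus\mathbb R)\ltimes\mathbb R^{3,1}$, the Poincaré algebra extended by dilations.

### 3.4. Twisting

A *twist* of a model is a pair $(\psi,\nu)$, where $\nu\in\mathfrak a_0^*$ and $\psi:\mathfrak a_0\to\mathfrak m$ is linear. The values of $\psi$ must commute with each other and with the action of $\mathfrak f$ on $\mathfrak u$. In types III and IV they must also vanish on $\mathfrak n_\alpha$. The trivial twist is allowed.

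Each $\psi(a)$ extends to a derivation of $\mathfrak g$ that vanishes on $\mathfrak f\oplus\mathfrak a_0$. Extend the maps $\psi$ and $\nu$ by zero on $\mathfrak f\oplus\mathfrak u$. The *twisted model* is the space $\mathfrak g$ with the bracket (3) and the triple $(\lambda+\nu,\mathfrak h,\mathfrak p)$. It is the semidirect product in which $a\in\mathfrak a_0$ acts on $\mathfrak u$ by $\operatorname{ad}a+\psi(a)$.

The derivations $\psi(a)$ preserve $\mathfrak p$ and annihilate $\lambda$. So $\mathfrak p$ remains a subalgebra, and $(\lambda+\nu)([x,y]_\psi)=\lambda([x,y])$. Hence (S1) and (S2) persist. In every type $\mathfrak h$ is not central, so the centre is trivial. This proves the first half of Theorem A.

## 4. Transitive groups on a bounded domain

If a normal $j$-algebra $\mathfrak s\subset\mathfrak{aut}(B)$ is identified with $T_oB$ as in (K2), we regard $\mathfrak m$ as a subalgebra of the isotropy algebra at $o$.

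**Proposition 4.1.** *Let $\mathfrak g'\subset\mathfrak{aut}(B)$ be the Lie algebra of a connected group acting transitively on a bounded domain $B$, and let $o\in B$. There is a subalgebra*
$$\mathfrak g_0=(\mathfrak f_1\oplus\mathfrak c'\oplus\mathfrak a_0)\ltimes\mathfrak u\subset\mathfrak{aut}(B),$$
*where the three summands in parentheses commute, with the following properties.*

1. *The algebra $\mathfrak f_1$ is semisimple without compact factors. It has an Iwasawa decomposition $\mathfrak k_1\oplus\mathfrak a_1\oplus\mathfrak n_1$ such that $\mathfrak k_1\oplus\mathfrak c'$ is the isotropy algebra of both $\mathfrak g_0$ and $\mathfrak g'$ at $o$.*
2. *The subalgebra $\mathfrak s=\mathfrak a_1\oplus\mathfrak a_0\oplus\mathfrak n_1\oplus\mathfrak u\cong T_oB$ is a normal $j$-algebra with $\mathfrak a=\mathfrak a_1\oplus\mathfrak a_0$ and $\mathfrak n=\mathfrak n_1\oplus\mathfrak u$. Moreover $\mathfrak c'\subset\mathfrak m$.*
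3. *Some $h_0\in\mathfrak a_0$ is positive on all roots occurring in $\mathfrak u$. In particular $\mathfrak n_1$ and $\mathfrak u$ are sums of full root spaces.*
4. *We have $\mathfrak g'=\{x+\psi(x):x\in\mathfrak g_0\}$, where $\psi:\mathfrak a_0\to\mathfrak m$ is linear and is extended by zero on the other summands. Its values commute with each other and with $\mathfrak f_1\oplus\mathfrak c'$.*

*Proof.* We use the standard structure theory of real algebraic groups [OV]. By (K2), the identity component $\hat G$ of the real Zariski closure of the given group lies in $\operatorname{Aut}(B)^0$. Chevalley's theorem gives $[\hat{\mathfrak g},\hat{\mathfrak g}]\subset\mathfrak g'$. Write
$$\hat{\mathfrak g}=\mathfrak r\ltimes\mathfrak u,\qquad\mathfrak r=\mathfrak f_1\oplus\mathfrak c\oplus\mathfrak a_0.$$
Here $\mathfrak u$ is the Lie algebra of the unipotent radical, $\mathfrak f_1$ is semisimple without compact factors, $\mathfrak c$ generates a compact group, and $\mathfrak a_0$ is the split part of the centre of $\mathfrak r$.

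Choose an Iwasawa decomposition $\mathfrak f_1=\mathfrak k_1'\oplus\mathfrak a_1\oplus\mathfrak n_1$ and define $\mathfrak s$ as in item 2. It is completely solvable. We have $\hat G=SK'$ and $S\cap K'=1$, where $K'$ is the maximal compact subgroup with Lie algebra $\mathfrak k_1'\oplus\mathfrak c$.

The stabiliser $\hat K$ of $o$ is compact, and it is maximal compact because $\hat G/\hat K=B$ is contractible. So it is conjugate to $K'$, and $S$ acts simply transitively. By (K2), $\mathfrak s$ is a normal $j$-algebra for the Bergman metric.

The nilpotent ideal $\mathfrak n_1\oplus\mathfrak u$ contains $[\mathfrak s,\mathfrak s]$, so it equals $\mathfrak n$. The abelian complements $\mathfrak a_1\oplus\mathfrak a_0$ and $\mathfrak a$ of $\mathfrak n$ are Cartan subalgebras of the solvable algebra $\mathfrak s$, so they are conjugate under $S$. After conjugating $\mathfrak r$, we may assume they are equal.

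Take $h\in\mathfrak a$ on which all roots are positive. The Weyl group of $(\mathfrak f_1,\mathfrak a_1)$ permutes the weights of $\mathfrak u$, and its fixed space in $\mathfrak a$ is $\mathfrak a_0$. Averaging $h$ over this group gives $h_0$ as in item 3. In particular, $\mathfrak r$ is the centraliser of $\mathfrak a_0$ in $\hat{\mathfrak g}$.

Pull back the Bergman metric at $o$ to a semidefinite $\hat{\mathfrak k}$-invariant form on $\hat{\mathfrak g}$. For $x\in\hat{\mathfrak k}$ and $a\in\mathfrak a_0$ we have $[x,a]\in\mathfrak u$. Since $\mathfrak a\perp\mathfrak u$,
$$\langle[x,a],u\rangle=-\langle a,[x,u]\rangle=0\qquad\text{for all }u\in\mathfrak u.$$
Hence $[x,a]=0$, and so $\hat{\mathfrak k}\subset\mathfrak r$.

Now $\hat{\mathfrak k}$ is $S$-conjugate to $\mathfrak k_1'\oplus\mathfrak c$. Projecting to $\mathfrak r$ gives $\hat{\mathfrak k}=\mathfrak k_1\oplus\mathfrak c$, where $\mathfrak k_1=\operatorname{Ad}(s)\mathfrak k_1'$ for some $s\in\exp(\mathfrak a_1\oplus\mathfrak n_1)$. Thus $\mathfrak k_1\oplus\operatorname{Ad}(s)\mathfrak a_1\oplus\mathfrak n_1$ is an Iwasawa decomposition.

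A $\mathfrak k_1$-invariant inner product on $\mathfrak f_1/\mathfrak k_1$ is a sum of multiples of the Killing metrics of the simple factors. So $\operatorname{Ad}(s)\mathfrak a_1$ is the orthogonal complement of $\mathfrak n_1$ in $\mathfrak a_1\oplus\mathfrak n_1$, and this complement is $\mathfrak a_1$. Also $\mathfrak c$ normalises $\mathfrak s$ and fixes $o$, so $\mathfrak c\subset\mathfrak m$.

Finally, $\mathfrak g'\supset[\hat{\mathfrak g},\hat{\mathfrak g}]\supset\mathfrak f_1\oplus\mathfrak u$. By transitivity, $\mathfrak z=\mathfrak g'\cap(\mathfrak c\oplus\mathfrak a_0)$ projects onto $\mathfrak a_0$. Let $\mathfrak c'=\mathfrak z\cap\mathfrak c$. Its orthogonal complement in $\mathfrak z$, for an invariant inner product, is an abelian ideal commuting with $\mathfrak c'$. This complement is the graph of a map $\psi:\mathfrak a_0\to\mathfrak c$, which gives item 4 and completes item 1. ∎

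We identify $\mathfrak g'$ with $\mathfrak g_0$ by $x\mapsto x+\psi(x)$. This respects the maps to $T_oB$, and the bracket of $\mathfrak g'$ becomes (3).

## 5. Proof of Theorem A

Let $\mathfrak g$ be Sasakian with trivial centre. Apply §2.3 to its Kähler quotient.

**Lemma 5.1.** *Either $\mathfrak l=\mathfrak h$ or $\mathfrak l\cong\mathfrak{su}(2)$.*

*Proof.* The fibre is a complex submanifold, so $\mathfrak l$ is a Sasakian subalgebra. It maps to the isometry algebra of $\mathbb C^m\times F$, which is the sum of a Euclidean motion algebra and a compact algebra. The kernel is an ideal contained in $\mathfrak h$. It is central, because $[\mathfrak h,\mathfrak g]\subset\ker\lambda$. Hence all adjoint operators of $\mathfrak l$ have purely imaginary eigenvalues, and $\mathfrak l$ is unimodular.

Suppose $\dim\mathfrak l=2d+1>1$. Then $\xi\in[\mathfrak l,\mathfrak l]$, as observed in [Ga]. Indeed, otherwise there is a closed $\theta\in\mathfrak l^*$ with $\theta(\xi)=1$. Then $\theta\wedge(d\eta)^d=-d(\theta\wedge\eta\wedge(d\eta)^{d-1})$ is an exact volume form, contradicting unimodularity.

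If $\xi$ were central in $\mathfrak l$, it would lie in $[\mathfrak l,\mathfrak l]\cap\operatorname{rad}\mathfrak l$ and would act nilpotently on $\mathfrak g$. This is impossible, since $\operatorname{ad}_\xi$ is skew-symmetric and nonzero. So $\mathfrak l$ is unimodular with trivial centre. By [AHK, Theorem 2.1] (see also [Ga]), it is $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\mathbb R)$. The eigenvalue condition excludes the latter. ∎

The kernel of $\mathfrak g\to\mathfrak{aut}(B)$ is an ideal of $\mathfrak g$ contained in $\mathfrak l$. Since $\mathfrak h$ is not an ideal, the kernel is $0$ or $\mathfrak l\cong\mathfrak{su}(2)$. In the second case $\mathfrak g=\mathfrak l\oplus\mathfrak g'$ is a direct sum of ideals, and $\mathfrak g'$ has zero isotropy on $B$.

Apply Proposition 4.1 to the image of $\mathfrak g$. We find that $\mathfrak g$ is $(\mathfrak f\oplus\mathfrak a_0)\ltimes\mathfrak u$ with bracket (3), and that one of the following holds:

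* **(i)** $\mathfrak f=\mathfrak l=\mathfrak h\subset\mathfrak m$.
* **(ii)** $\mathfrak f=\mathfrak l\cong\mathfrak{su}(2)$, acting on $\mathfrak s$ through a possibly zero homomorphism to $\mathfrak m$.
* **(iii)** $\mathfrak f=\mathfrak f_1\cong\mathfrak{sl}_2(\mathbb R)$ and $\mathfrak k_1=\mathfrak l=\mathfrak h$.
* **(iv)** $\mathfrak f=\mathfrak f_1$ and $\mathfrak k_1=\mathfrak l\cong\mathfrak{su}(2)$, so that $\mathfrak f$ is $\mathfrak{sl}_2(\mathbb C)$ or $\mathfrak{sl}_3(\mathbb R)$.

We make three observations.

**(a)** The preimage $\tilde{\mathfrak p}$ of $T_o^{0,1}B$ in $\mathfrak g_{\mathbb C}$ is a subalgebra. Since $M\to B$ is holomorphic,
$$\tilde{\mathfrak p}=\mathfrak p+\mathfrak l_{\mathbb C}=\mathfrak l_{\mathbb C}\oplus\mathfrak p_{\mathfrak s}.$$
In cases (i) and (iii) this says $\mathfrak p=\mathfrak h_{\mathbb C}\oplus\mathfrak p_{\mathfrak s}$.

In cases (ii) and (iv), $\mathfrak p$ has codimension one in $\tilde{\mathfrak p}$ and does not contain the simple algebra $\mathfrak l_{\mathbb C}$. By Lie's theorem on subalgebras of codimension one [Ho], the quotient of $\tilde{\mathfrak p}$ by its largest ideal inside $\mathfrak p$ is $\mathbb C$, $\mathfrak{aff}(\mathbb C)$ or $\mathfrak{sl}_2(\mathbb C)$. Only the last can contain $\mathfrak l_{\mathbb C}$. So $\mathfrak p$ is the preimage of a Borel subalgebra under an epimorphism $\tilde{\mathfrak p}\to\mathfrak{sl}_2(\mathbb C)$. In particular it contains the radical of $\tilde{\mathfrak p}$.

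**(b)** Once we know $\mathfrak p_{\mathfrak s}\subset\mathfrak p$, conditions (S1), (S2) and Lemma 2.1 show that $\lambda|_{\mathfrak s}$ is admissible. We then let $f$ equal $\lambda$ on $\mathfrak n$ and zero on $\mathfrak a$, and we put $\nu=\lambda|_{\mathfrak a_0}$.

**(c)** Suppose $\mathfrak n_1=\mathfrak n_\alpha$, and let $H\in\mathfrak a_1$ satisfy $\alpha(H)=2$. Since $\mathfrak u$ is an $\mathfrak f$-module, the reflection $\beta\mapsto\beta-\beta(H)\alpha$ permutes the roots other than $\alpha$ and preserves their multiplicities.

**Cases (i) and (ii).** In case (i), observations (a) and (b) give a twisted model of type I with $D=\xi$. In case (ii) the radical of $\tilde{\mathfrak p}$ is $\mathfrak p_{\mathfrak s}$. So $\mathfrak p=(\mathfrak p\cap\mathfrak l_{\mathbb C})\oplus\mathfrak p_{\mathfrak s}$, and (b) gives a twisted model of type II.

**Case (iii).** Choose a triple $(X,H,Y)$ with $X\in\mathfrak n_1=\mathfrak n_\alpha$, $H\in\mathfrak a_1$ and $\mathfrak h=\mathbb R(X-Y)$. From $\lambda([\mathfrak h,\mathfrak f])=0$ we get $\lambda(H)=\lambda(X+Y)=0$. Since $\lambda(\mathfrak h)\neq0$, we have $\lambda(X)\ne0$. By (b), $\alpha=\epsilon_k$ for some $k$.

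For $j\neq k$, (c) says that $\epsilon_j-\epsilon_j(H)\epsilon_k$ is a root. This forces $\epsilon_j(H)=0$, so $H=2A_k$. The reflections of $\epsilon_k/2$ and of $(\epsilon_k-\epsilon_m)/2$, for $m>k$, are not roots. Hence $W_k=0$.

After changing the signs of $X$ and $Y$ if necessary, $X=tE_k$ with $t>0$. Modulo $\mathfrak h$,
$$[X-Y,E_k]\equiv 2t^{-1}A_k,\qquad[X-Y,A_k]\equiv-2tE_k.$$
The isotropy action commutes with $J$, so $t=1$. By (T2), $Y$ acts on $\mathfrak u$ as in §3.2. Since $\lambda(H)=0$ and $\lambda(Y)=-c_k$, we have a twisted model of type III.

**Case (iv).** The $\mathfrak l$-module $\mathfrak f/\mathfrak l$ is irreducible of dimension $3$ or $5$. It has no nonzero invariant $2$-form, so the Bergman Kähler form vanishes on $\mathfrak f$.

If some $E_j$ lay in $\mathfrak n_1$, this form would be nonzero on $(h,E_j)$ for any $h\in\mathfrak a_1$ with $\epsilon_j(h)\ne0$. So all $E_j$ lie in $\mathfrak u$, and $\epsilon_j(h_0)>0$ for all $j$. The roots of $\mathfrak n_1$ vanish on $h_0$, so they have the form $(\epsilon_k-\epsilon_l)/2$. They therefore vanish on $A$, which means that $A\in\mathfrak a_0$.

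Now $\mathfrak l$ kills $A$ and commutes with $J$ on $T_oB$. Hence $[\mathfrak l,E]\subset\mathfrak l\cap\mathfrak s(1)=0$. So $\sigma=\exp(i\operatorname{ad}E)$ fixes $\mathfrak l$ pointwise. (Twisting does not change $\operatorname{ad}E$.) With $\mathfrak w$ defined by (5), equation (2) gives
$$\tilde{\mathfrak p}=\sigma(\mathfrak f_{\mathbb C})\oplus\mathfrak w,\qquad\mathfrak w=\tilde{\mathfrak p}\cap(\mathfrak a_0\oplus\mathfrak u)_{\mathbb C}.$$
Thus $\mathfrak w$ is the radical of $\tilde{\mathfrak p}$.

By (a), $\mathfrak p=\sigma(\mathfrak q)\oplus\mathfrak w$, where $\mathfrak q=\pi^{-1}(\mathfrak b)$ for an epimorphism $\pi:\mathfrak f_{\mathbb C}\to\mathfrak{sl}_2(\mathbb C)$ and a Borel subalgebra $\mathfrak b$. This excludes $\mathfrak{sl}_3(\mathbb R)$. We identify $\mathfrak f$ with $\mathfrak{sl}_2(\mathbb C)$ by $\pi|_{\mathfrak f}$.

The group $\exp\mathfrak l$ is transitive on the Borel subalgebras of $\mathfrak f$. Conjugating $\mathfrak s$ by this group leaves $\mathfrak f,\mathfrak a_0,\mathfrak u,\psi,A$ and $E$ unchanged. So we may assume $\mathfrak a_1\oplus\mathfrak n_1\subset\mathfrak b$. Then $\mathfrak p_{\mathfrak s}\subset\mathfrak p$, and (b) applies.

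We have $\mathfrak n_1=\mathfrak n_\alpha$ with $\alpha=(\epsilon_k-\epsilon_l)/2$ and $\dim\mathfrak n_\alpha=2$. By (c), each $\epsilon_j-\epsilon_j(H)\alpha$ is a root. This gives
$$\epsilon_j(H)=0\ \ (j\ne k,l),\qquad\epsilon_k(H)\in\{0,1,2\},\qquad\epsilon_l(H)\in\{0,-1,-2\}.$$
Since $\alpha(H)=2$, we get $H=2(A_k-A_l)$. The reflection in (c) is therefore $\tau$, and (1) holds.

Choose matrix coordinates with $H=e_{11}-e_{22}$ and $\mathfrak n_\alpha=\mathbb Ce_{12}$. Then $\mathfrak b$ consists of the upper triangular matrices. The centraliser of $\mathfrak a_1$ in $\mathfrak l$ is spanned by $T=\operatorname{diag}(i,-i)$. This is a real element of $\mathfrak p$, so it spans $\mathfrak h$.

Since $T$ normalises $\mathfrak s$ and fixes $o$, it lies in $\mathfrak m$. Hence $|ze_{12}|_1$ is proportional to $|z|$. After a real diagonal change of coordinates, $|ze_{12}|_1^2=2|z|^2$. By (T2), $\mathfrak f$ acts on $\mathfrak u$ as in §3.3, and $\mathfrak p$ is the subalgebra defined there.

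Finally, $\lambda\circ\sigma$ vanishes on the perfect subalgebra $\{(0,b)\}\subset\mathfrak q$. By (6), $\lambda(0,b)=i\operatorname{tr}(Cb)$. Since $\lambda$ is real, it is given by (4). Then (7) forces $c_k>c_l$. So $\mathfrak g$ is a twisted model of type IV, and Theorem A is proved. ∎

## 6. Proof of Theorem B

Twisting does not change the Kähler quotient. To see this, let $M_0$ be the quotient of the untwisted model. The derivations $\psi(a)$ induce holomorphic Killing fields on $M_0$ that vanish at the base point. Through $x\mapsto x+\psi(x)$, the twisted algebra acts transitively on $M_0$ with isotropy $\mathfrak h$. It induces the same metric and complex structure on $\mathfrak g/\mathfrak h$. Since $M_0$ is simply connected, $M=M_0$.

Let $S$ be the simply connected Kähler group of $(\mathfrak s,J,f)$. In types I and III we have $\mathfrak g=\mathfrak h\oplus\mathfrak s$, so $M=S$. In type II, let $SU(2)$ act diagonally on $\mathbb{CP}^1\times S$, and let $S$ act by left translations. This action induces the data of §3.1, so $M$ is the Kähler product $\mathbb{CP}^1\times S$. In these three types, $M$ is therefore symmetric if and only if $S$ is.

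In type IV, (6) shows that $\sigma$ fixes $\mathfrak{su}(2)_{\mathbb C}=\{(a,-a)\}$ pointwise. So $\mathfrak p\cap\mathfrak{su}(2)_{\mathbb C}$ has dimension two, and the $SU(2)$-orbit of the base point is a compact complex curve in $M$.

If $M$ were Hermitian symmetric, it would therefore have a factor $M_c$ of compact type and positive dimension. The image of $\mathfrak g$ in the isometry algebra of $M_c$ is a compact Lie algebra. It is abelian, because the Levi factor of $\mathfrak g$ is $\mathfrak{sl}_2(\mathbb C)$. But an abelian Lie group cannot act transitively on a compact simply connected manifold of positive dimension. So type IV is never $\varphi$-symmetric.

It remains to read off the data when $\mathfrak s$ is the Iwasawa algebra of $\Omega$. Elements of $\mathfrak m$ lie in the isotropy algebra and centralise $\mathfrak a$. Conversely, such elements normalise $\mathfrak s$, so they lie in $\mathfrak m$.

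An irreducible factor of $\Omega$ has restricted root system of type $C$ if it is of tube type, and of type $BC$ otherwise. So $W_k=0$ exactly when $k$ is the last index of a factor of tube type. ∎

**Remark.** The solvable case of [AN] is type I with $\operatorname{rank}D=2$. Such a $D$ kills every $\mathfrak n^\pm_{jk}$, since otherwise its rank would be at least four. Hence its image lies in one space $\mathfrak n_{\epsilon_k/2}$.

Suppose $\mathfrak s$ is symmetric and $j\neq k$ belongs to the same irreducible factor as $k$. Then $\mathfrak n_{\epsilon_j/2}$ and $\mathfrak n_{\epsilon_k/2}$ have equal dimension, and Lemma 2.2 gives a $D$-equivariant isomorphism between them. This is impossible, so that factor has rank one. We recover the complex hyperbolic factor of [AN, Theorem 4.15].

## 7. Proof of Theorem C

Let $(\mathfrak g,J,\omega)$ be a Kähler Lie algebra, and suppose it has a nonzero semisimple subalgebra $\mathfrak f$. Since $d\omega=0$, the map $x\mapsto\omega(x,\cdot)$ is a $1$-cocycle of $\mathfrak f$ with values in $\mathfrak g^*$. By Whitehead's lemma there is $\mu\in\mathfrak g^*$ with
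$$\omega(x,y)=\mu([x,y])\qquad(x\in\mathfrak f,\ y\in\mathfrak g).$$
Consequently,
$$[T,JT]\neq0\quad\text{for every nonzero }T\text{ lying in a semisimple subalgebra.}\tag{8}$$

Choose $T\neq0$ in the compact part of a Cartan decomposition of $\mathfrak f$. In every finite-dimensional representation of $\mathfrak f$, it is semisimple with purely imaginary eigenvalues.

Apply §2.3 to $M=G$, the simply connected group of $\mathfrak g$. By (K2), $\exp(\mathbb RT)$ has relatively compact image in $\operatorname{Aut}(B)^0$, so it fixes a point of $B$. After conjugating $\mathfrak f$, we may assume $T\in\mathfrak l$.

The fibre $\mathbb C^m\times F$ is now a Lie group with Lie algebra $\mathfrak l$, so its $\pi_2$ vanishes. Since $F$ is compact, simply connected and Kähler, it must be a point. Thus $\mathfrak l$ is a flat Kähler Lie algebra.

By Milnor's theorem [Mil, Theorem 1.5], $\mathfrak l$ is the orthogonal sum of the abelian ideal $\mathfrak v=[\mathfrak l,\mathfrak l]$ and an abelian subalgebra $\mathfrak t$ acting by skew-symmetric maps. The Levi-Civita connection is $\nabla_x=\operatorname{ad}_x$ for $x\in\mathfrak t$ and $\nabla_x=0$ for $x\in\mathfrak v$. Since $J$ is parallel, it preserves $\mathfrak v=\sum_x\operatorname{Im}\nabla_x$, and hence also $\mathfrak t$.

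Now $\mathfrak t$ is a Cartan subalgebra of the solvable algebra $\mathfrak l$. The ad-semisimple element $T$ lies in some Cartan subalgebra of $\mathfrak l$, and all of these are conjugate. After a further conjugation, $T\in\mathfrak t$. Then $JT\in\mathfrak t$ and $[T,JT]=0$, contradicting (8). ∎

## 8. Proof of Corollary D

**Part 1.** If the centre is nontrivial, $\mathfrak g$ is solvable by Theorem C. Otherwise Theorem A applies. The four possibilities are realised by $\mathfrak{heis}_3$, $\mathfrak{su}(2)$, $\mathfrak{sl}_2(\mathbb R)$ and the example in §3.3.

**Part 2.** If the centre is nontrivial, $M$ is a Lie group and $\pi_2(M)=0$. So a symmetric $M$ has no compact factor. Conversely, $\mathbb C^m\times\Omega$ arises from the central extension of $\mathbb C^m\oplus\mathfrak s$.

For trivial centre, Theorem B leaves only $\Omega$ and $\mathbb{CP}^1\times\Omega$. The latter arises from type II with $\rho=0$. To realise $\Omega$ when it is not a point, we use a dichotomy that also appears in Ishi's work [Is]. If $\mathfrak s(\frac12)=0$, then $W_r=0$ and type III applies. Otherwise let $D$ equal $J$ on $\mathfrak s(\frac12)$ and zero on $\mathfrak s(0)\oplus\mathfrak s(1)$. This is a derivation, by Lemma 2.2 and because $\mathfrak p_{1/2}$ is abelian. So type I applies.

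**Part 3.** The algebra has type II, III or IV, and $\xi\in\mathfrak f$. The space $[\xi,\mathfrak f]$ has dimension $2$, $2$ or $4$ respectively. Rank two therefore forces $\dim\mathfrak f=3$ and $\operatorname{Im}\operatorname{ad}_\xi=[\xi,\mathfrak f]$. Brackets of vectors in this plane lie in $\mathbb R\xi$. Since $H_0\perp\xi$, we get $H_0=0$.

**Part 4.** Type IV needs $\dim\mathfrak s\geq8$, so it does not occur. If all $\mathfrak n^\pm_{jk}$ vanish, $S$ is a product of complex hyperbolic spaces, and $\mathfrak g$ is $\varphi$-symmetric by Theorem B.

Otherwise $\dim\mathfrak s\le6$ forces $r=2$, $\dim\mathfrak n^\pm_{12}=1$ and $\mathfrak s(\frac12)=0$. Then $\mathfrak s$ is the six-dimensional Iwasawa algebra of the Siegel half-space of degree two. Its metric is symmetric exactly when $c_1=c_2$ [AN, Remark 5.5].

All root spaces of this algebra are lines, so $\mathfrak m=0$ and type I is impossible. Type II would give dimension nine. This leaves type III with $k=2$, where
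$$\mathfrak g=(\mathfrak{sl}_2(\mathbb R)\oplus\mathbb RA_1)\ltimes(W_1\oplus\mathbb RE_1)\cong\mathfrak{gl}_2(\mathbb R)\ltimes\mathfrak{heis}_3.$$
By Theorem B, the structure fails to be $\varphi$-symmetric exactly when $c_1\ne c_2$. ∎

## References

[ACN] A. Andrada, S. G. Chiossi, A. J. Núñez Sullca, *η-Einstein Sasakian Lie algebras*, Manuscripta Math. 177 (2026), Paper No. 12.

[AFV] A. Andrada, A. Fino, L. Vezzoni, *A class of Sasakian 5-manifolds*, Transform. Groups 14 (2009), 493–512.

[AHK] D. Alekseevsky, K. Hasegawa, Y. Kamishima, *Homogeneous Sasaki and Vaisman manifolds of unimodular Lie groups*, Nagoya Math. J. 243 (2021); arXiv:1810.01095.

[AN] A. Andrada, A. J. Núñez Sullca, *φ-symmetric Sasakian Lie algebras*, arXiv:2611.14213.

[CH] V. Cortés, K. Hasegawa, *Unimodular Sasaki and Vaisman Lie groups*, arXiv:2004.02112.

[D1] J. Dorfmeister, *Simply transitive groups and Kähler structures on homogeneous Siegel domains*, Trans. Amer. Math. Soc. 288 (1985), 293–305.

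[D2] J. Dorfmeister, *Homogeneous Kähler manifolds admitting a transitive solvable group of automorphisms*, Ann. Sci. École Norm. Sup. (4) 18 (1985), 143–180.

[DN] J. Dorfmeister, K. Nakajima, *The fundamental conjecture for homogeneous Kähler manifolds*, Acta Math. 161 (1988), 23–70.

[Ga] A. Garrone, *On centerless unimodular contact Lie algebras*, arXiv:2605.09178.

[GW] C. S. Gordon, E. N. Wilson, *Isometry groups of Riemannian solvmanifolds*, Trans. Amer. Math. Soc. 307 (1988), 245–269.

[Ho] K. H. Hofmann, *Lie algebras with subalgebras of co-dimension one*, Illinois J. Math. 9 (1965), 636–643.

[Is] H. Ishi, *The isotropy groups of Siegel domains*, RIMS Kôkyûroku 1613.

[Ka] S. Kaneyuki, *On the automorphism groups of homogeneous bounded domains*, J. Fac. Sci. Univ. Tokyo Sect. I 14 (1967), 89–130.

[LL] E. Loiudice, A. Lotta, *On five dimensional Sasakian Lie algebras with trivial center*, Osaka J. Math. 55 (2018), 39–49.

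[Mi] C. Miebach, *Quotients of bounded homogeneous domains by cyclic groups*, Osaka J. Math. 47 (2010), 331–352.

[Mil] J. Milnor, *Curvatures of left invariant metrics on Lie groups*, Adv. Math. 21 (1976), 293–329.

[OV] A. L. Onishchik, E. B. Vinberg, *Lie Groups and Algebraic Groups*, Springer, 1990.

[PS] I. I. Piatetski-Shapiro, *Automorphic Functions and the Geometry of Classical Domains*, Gordon and Breach, 1969.

[Ta] T. Takahashi, *Sasakian φ-symmetric spaces*, Tôhoku Math. J. 29 (1977), 91–113.

[VGP] E. B. Vinberg, S. G. Gindikin, I. I. Piatetski-Shapiro, *Classification and canonical realization of complex bounded homogeneous domains*, Trans. Moscow Math. Soc. 12 (1963).

[Vi] E. B. Vinberg, *The structure of the group of automorphisms of a homogeneous convex cone*, Trans. Moscow Math. Soc. 13 (1965).
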